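# Uniqueness of ground states beyond the pitchfork at the line soliton on ℝ×𝕋

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

Let $p>1$, $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathcal C=\mathbb R\times\mathbb T$. We study
$$-\Delta u+\omega u=u^p,\qquad u>0,\qquad u\in H^1(\mathcal C).\tag{1}$$
Write $M(u)=\int|u|^2$ for the mass and $L_u=-\Delta+\omega-pu^{p-1}$. *Even* means even in both $x$ and $y$. The line soliton
$$R_\omega=\Big(\tfrac{p+1}2\omega\Big)^{\frac1{p-1}}\operatorname{sech}^{\frac2{p-1}}\Big(\tfrac{p-1}2\sqrt\omega\,x\Big)$$
satisfies
$$L_{R_\omega}\psi_\omega=\Big(1-\frac\omega{\omega_p}\Big)\psi_\omega,\qquad \psi_\omega=R_\omega^{\frac{p+1}2}\cos y,\qquad \omega_p=\frac4{(p-1)(p+3)}.\tag{2}$$
Put $R=R_{\omega_p}$, $M_0=M(R)$ and $\psi=\psi_{\omega_p}/\|\psi_{\omega_p}\|_2$. The even kernel of $L_R$ is spanned by $\psi$.

A *ground state* is a solution of (1) that minimizes $\int(|\nabla v|^2+\omega|v|^2)/\|v\|_{p+1}^2$. Let $\mathcal G_\omega$ be the set of ground states with a maximum at the origin. For $\omega>\omega_p$, a ground state is *nondegenerate* if $\ker L_u=\operatorname{span}(u_x,u_y)$.

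### Previous results

* Akahori, Bahri, Ibrahim and Kikuchi [1] proved, for all $p>1$, that a local $C^2$ pitchfork $(\omega(a),Q(a))$ bifurcates from $(\omega_p,R)$, with $Q(a)=R+a\psi+O(a^2)$. They expand $\omega(a)$ and $M(Q(a))$ to second order without determining the signs of the coefficients. The local theory has since been extended to strips with a $\delta$ interaction [13].
* Yamazaki [18] had treated $p\ge2$. For $2\le p<5$ he showed that $R$ is orbitally stable if the $a^2$-coefficient of the mass is positive, and unstable if it is negative. He determined this sign outside an intermediate range of exponents in $(2,3)$.
* Dancer [7] obtained a global continuum of positive solutions, without uniqueness.
* Dolbeault, Esteban and Loss [10] proved that (1) has only line solitons for $\omega\le\omega_p$. Frank and Peteranderl [11] proved positivity of the quartic coefficient that governs the direction of the pitchfork. Formal expansions and numerics are in [9].
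* Berestycki and Wei [3] proved uniqueness and nondegeneracy of ground states for large $\omega$.

I know of no earlier uniqueness or nondegeneracy result between the regimes $\omega\approx\omega_p$ and $\omega\gg1$.

### New results

**Theorem A.** Let $p>1$.

1. For every $\omega>0$, the set $\mathcal G_\omega$ is finite, and distinct elements have distinct masses.
2. There is a **finite** set $E_p\subset(\omega_p,\infty)$ such that, for every $\omega\in(\omega_p,\infty)\setminus E_p$, we have $\mathcal G_\omega=\{u_\omega\}$ with $u_\omega$ nondegenerate. The map $\omega\mapsto u_\omega\in H^2$ is real analytic on this set.
3. We have $u_{\omega(a)}=Q(a)$ for small $a>0$. As $\omega\to\infty$, $\omega^{-1/(p-1)}u_\omega(\cdot/\sqrt\omega)$ converges locally uniformly to the planar soliton.
4. There is $p_0>1$ such that $E_p=\emptyset$ for $1<p<p_0$. For these $p$, the pitchfork continues over all of $(\omega_p,\infty)$ as one analytic curve of unique, nondegenerate ground states.

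Part 3 is essentially known and serves to locate the branch. The Emden–Fowler transformation turns part 2 into a statement about the planar Caffarelli–Kohn–Nirenberg inequality with gradient weight $|z|^{2\sqrt\omega}$ and exponent $p+1$. Its extremal is unique up to multiples, dilations and rotations for all but finitely many weights, including in the symmetry-breaking region.

For the local result, put
$$n=\frac{2(p+1)}{p-1}>2,\qquad s=\operatorname{sech}\xi,\qquad \langle F\rangle=\frac{\int_{\mathbb R}Fs^n\,d\xi}{\int_{\mathbb R}s^n\,d\xi},$$
$$T_0=-\partial_\xi^2+n\tanh\xi\,\partial_\xi,\qquad T=T_0+3(n-1).$$
Let $g$ be the bounded solution of $Tg=s$, and set
$$G=\langle sg\rangle,\qquad \Gamma=1-(n-2)G,\qquad \Theta=\frac{n^2(n-3)}{8(n-1)}\,\Gamma .$$

**Theorem B.** For every $p>1$, the curve $(\omega(a),Q(a))$ is real analytic in $\mathbb R\times H^2$. Moreover $\frac23<\Gamma<1$ and
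$$\frac{\omega(a)}{\omega_p}=1+\frac{(p+1)^2\Gamma}{4M_0}a^2+O(a^4),\qquad M(Q(a))=M_0+\frac{\Theta-1}{\omega_p}a^2+O(a^4).$$
There is exactly one exponent $p_*$ with $\Theta=1$, and $2.491<p_*<2.496$. We have $\Theta>1$ for $p<p_*$ and $\Theta<1$ for $p>p_*$.

**Corollary C.** Let $1<p<p_*$. Then the degenerate line soliton $R$, and $Q(a)$ for small $|a|$, are orbitally stable for $iv_t+\Delta v+|v|^{p-1}v=0$.

Stability is meant in $H^1$, modulo phases and translations, for $H^1$-continuous solutions conserving mass and energy. The corollary includes $1<p<2$. By Theorem B and Yamazaki's criterion, $R$ is unstable for $p_*<p<5$, so the threshold is sharp.

I do not prove that $E_p$ is empty for every $p$, and I do not decide stability at $p=p_*$.

The main new step is Proposition 4: frequency and mass determine the ground state. Its proof uses the fixed-energy viewpoint of Alessio and Montecchiari [2]. Combining nodal lines with boundary identities goes back to Lin [15]. Dancer [8] used analyticity and the limit $p\to1$ on Dirichlet strips.

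### Quoted facts

Besides standard elliptic theory and the analytic implicit function and Crandall–Rabinowitz theorems [4], we use the following.

* **(F1)** [5] Ground states exist. After translations, every normalized minimizing sequence has a subsequence converging in $H^1$ to a constant multiple of a ground state.
* **(F2)** [10, Corollary 1.3] For $\omega\le\omega_p$, every solution of (1) is a translate of $R_\omega$.
* **(F3)** [6, 12, 14] Up to translation, $-\Delta U+U=U^p$ has exactly one positive solution in $H^1(\mathbb R^2)$. It is radially decreasing, and its linearization has kernel $\operatorname{span}(U_x,U_y)$.

Solutions of (1) and elements of $\ker L_u$ decay exponentially with their derivatives. They are real analytic, and so are determined by their Cauchy data on a segment.

## 2. Nodal domains and symmetry

Let
$$S_\omega(v)=\int\Big(\frac12|\nabla v|^2+\frac\omega2|v|^2-\frac{|v|^{p+1}}{p+1}\Big).$$
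All ground states have the same value $N(\omega)=\int u^{p+1}$ and the same action $d(\omega)=\frac{p-1}{2(p+1)}N(\omega)$. Any solution of (1) with this action is a ground state. The minimal quotient $N^{(p-1)/(p+1)}$ is concave and strictly increasing in $\omega$. Minimality gives
$$\int|v|^{p+1}=N(\omega)\ \Longrightarrow\ S_\omega(v)\ge d(\omega),\tag{3}$$
and, for a ground state $u$,
$$\int u^p\zeta=0\ \Longrightarrow\ (L_u\zeta,\zeta)\ge0.\tag{4}$$
By (2) and (4), $R_\omega$ is not a ground state for $\omega>\omega_p$.

Let $D=(0,\infty)\times(0,\pi)$. By even reflection, (3) holds on $H^1(D)$ with $N/4$ and $d/4$. If $u$ is even, (4) holds there too.

**Lemma 1.** Let $u\ne\tilde u$ be ground states with the same frequency. Then $\{u>\tilde u\}$ is nonempty and connected. If both are even, so is $\{u>\tilde u\}\cap D$.

*Proof.* The set is nonempty because the $L^{p+1}$ norms agree. Put $w=u-\tilde u$ and $z=\min(u,\tilde u)$. For a component $\Omega$ of $\{w>0\}$, let
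$$e_\Omega(t)=S_\omega(z+tw1_\Omega)-S_\omega(z).$$
Testing both equations with $w1_\Omega\in H^1$ gives
$$e_\Omega'(t)=\int_\Omega\big[(1-t)\tilde u^p+tu^p-((1-t)\tilde u+tu)^p\big]w.$$
By strict convexity, this is positive for $0<t<1$ and negative for $t>1$. Hence $\max_{t\ge0}e_\Omega=e_\Omega(1)>0$.

Choose $t\ge0$ with $\int(z+tw1_\Omega)^{p+1}=N$. By (3),
$$S_\omega(z)+e_\Omega(1)\ge d=S_\omega(u)=S_\omega(z)+\sum_{\Omega'}e_{\Omega'}(1).$$
So $\Omega$ is the only component. The same proof works on $D$. ∎

**Lemma 2.** Let $\omega>\omega_p$ and $u\in\mathcal G_\omega$. Then $u$ is even, $u_x<0$ for $x>0$, and $u_y<0$ for $0<y<\pi$. Also
$$u_{xx}(0,y)<0,\qquad u_{yy}(x,0)<0<u_{yy}(x,\pi).$$

*Proof.* Let $\sigma$ be the reflection $x\mapsto2t-x$ or $y\mapsto2t-y$. Its mirror cuts $\mathcal C$ into two halves. If $w=u-u\circ\sigma\not\equiv0$, Lemma 1 places $\{w>0\}$ in one half. By oddness, $w\ge0$ on that half. The strong maximum principle and Hopf's lemma then give $w>0$ there, with nonzero normal derivative on the mirror.

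For $t=0$ this contradicts $\nabla u(0)=0$, so $u$ is even. For $t>0$, respectively $0<t<\pi$, we have $w(0)\ge0$, so $w\ge0$ on the half containing the origin. This gives $u_x\le0$ for $x>0$ and $u_y\le0$ for $0<y<\pi$.

Neither derivative vanishes identically, and both lie in $\ker L_u$. The strong maximum principle and Hopf's lemma give the strict inequalities. ∎

**Lemma 3.** Let $w\in C(\overline D)$. Suppose that $\{w>0\}\cap D$ and $\{w<0\}\cap D$ are connected, and that $w$ takes both signs on the side $x=0$. Then $w$ does not change sign on at least one of the sides $y=0$ and $y=\pi$.

*Proof.* Otherwise $w$ takes both signs on all three sides. There are then four points, in order along $\partial D$, where the signs alternate. Join the two positive points by an arc in $\{w>0\}\cap D$, and the two negative points by an arc in $\{w<0\}\cap D$. By the Jordan curve theorem these arcs meet, which is impossible. ∎

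## 3. The mass determines the ground state

**Proposition 4.** If $\omega>\omega_p$, $u,\tilde u\in\mathcal G_\omega$ and $M(u)=M(\tilde u)$, then $u=\tilde u$.

*Proof.* **Step 1: a conserved quantity.** For nonnegative $v\in H^1(0,\infty)$ put
$$A(v)=\int_0^\infty\Big(\frac12v'^2+\frac\omega2v^2-\frac{v^{p+1}}{p+1}\Big)dx .$$
By (1), $\frac d{dy}A(u(\cdot,y))=\int_0^\infty u_{yy}u_y\,dx$. Hence there is a constant $c$ with
$$A(u(\cdot,y))=c+\frac12\int_0^\infty u_y^2\,dx,\qquad \frac d4=\pi c+\int_Du_y^2.\tag{5}$$
Criticality under dilations in $x$ gives $\int_{\mathcal C}u_x^2=d$. Testing (1) with $u$ then gives $\int_{\mathcal C}u_y^2=N-d-\omega M(u)$. So $u$ and $\tilde u$ have the same $c$, and their traces on $y=0$ and $y=\pi$ all satisfy $A=c$.

**Step 2: two traces are ordered.** Suppose $w=u-\tilde u\not\equiv0$. If $w\le0$ on $x=0$, then $\zeta=\operatorname{sgn}(x)w_+$ belongs to $H^1(\mathcal C)$ and is orthogonal to $u^p$. By strict convexity,
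$$(L_u\zeta,\zeta)=\int(u^p-\tilde u^p-pu^{p-1}w)w_+<0,$$
contrary to (4). Exchanging $u$ and $\tilde u$, we see that $w$ takes both signs on $x=0$.

By Lemmas 1 and 3, the traces $v,\tilde v$ of $u,\tilde u$ on one horizontal side are ordered, say $\tilde v\le v$. They differ, since otherwise the Cauchy data would agree.

**Step 3: the side is not $y=\pi$.** If it were, $v_t=(1-t)\tilde v+tv$ would satisfy
$$-v_t''+\omega v_t-v_t^p\ge(1-t)\tilde u_{yy}(\cdot,\pi)+t\,u_{yy}(\cdot,\pi)>0\qquad(0\le t\le1).$$
Since $v_t'(0)=0$, this gives $\frac d{dt}A(v_t)>0$, contradicting $A(v)=A(\tilde v)$.

**Step 4: the side is not $y=0$.** Suppose it is. By the direct method and dominated convergence, $A$ attains its minimum on
$$\{z\in H^1(0,\infty):\tilde v\le z\le v\}.$$
Since $A(v)=A(\tilde v)$, there is a minimizer $z\ne v$.

Extend $u|_D$ continuously to $\bar u$ on $(0,\infty)\times\mathbb R$, independent of $y$ for $y\le0$ and for $y\ge\pi$. The first identity in (5) holds for $\bar u$ at every $y$. Put $W=\min(\bar u,z)$.

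For each $y$, the function $\max(\bar u(\cdot,y),z)$ lies between $\tilde v$ and $v$, so its value of $A$ is at least $A(z)$. Since $A(\min)+A(\max)=A(\bar u)+A(z)$, we obtain
$$A(W(\cdot,y))\le A(\bar u(\cdot,y))\qquad(y\in\mathbb R).$$

Consider the functions $W_t(x,y)=W(x,y+t)$ on $D$. We have $W_{-\pi}=z\ge\tilde u$ and $W_0\le u$. So $\int_DW_t^{p+1}=N/4$ for some $t\in[-\pi,0]$. By (3) and (5),
$$\frac d4\le\int_t^{t+\pi}\Big(A(W(\cdot,y))+\frac12\int_0^\infty (\partial_yW)^2dx\Big)dy\le\pi c+\frac12\int_Du_y^2+\frac12\int_{D\cap\{u\le z\}}u_y^2 .$$
The open set $D\cap\{u>z\}$ is nonempty because $z\ne v$, and $u_y\neq0$ on it. The right side is therefore strictly less than $\pi c+\int_Du_y^2=d/4$, a contradiction. ∎

We also need the infinitesimal version.

**Proposition 5.** Let $\omega>\omega_p$ and $u\in\mathcal G_\omega$. Let $Z_u$ be the space of even elements of $\ker L_u$. Then $\ker L_u=\operatorname{span}(u_x,u_y)\oplus Z_u$, and $\int u\phi\ne0$ for every nonzero $\phi\in Z_u$. In particular, $\dim Z_u\le1$.

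*Proof.* By (4) and odd reflection, the Dirichlet realizations of $L_u$ on $\{x>0\}$ and on $\{0<y<\pi\}$ are nonnegative. Zero is thus their lowest eigenvalue and is simple, with eigenfunctions $u_x$ and $u_y$. Splitting the kernel by parity proves the first claim.

Let $0\ne\phi\in Z_u$. Since $L_uu=-(p-1)u^p$, we have $\int u^p\phi=0$, so $\phi$ changes sign.

It has exactly two nodal domains in $D$. Indeed, if there were a third, a nontrivial combination $\zeta$ of its restrictions to two of them would satisfy $\int_D u^p\zeta=0$ and give equality in (4). Then $L_u\zeta=\lambda u^p$ for some $\lambda$. As $\zeta$ vanishes on an open set, $\lambda=0$, and analyticity gives $\zeta\equiv0$.

Green's formula for $\phi$ and $u_x$ on $\{x>0\}$ gives $\int_{\mathbb T}(\phi u_{xx})(0,y)\,dy=0$. By Cauchy uniqueness, $\phi$ does not vanish identically on any side of $D$. Since $u_{xx}(0,y)<0$, it takes both signs on $x=0$. By Lemma 3 it has one sign on some horizontal side.

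The function
$$J(y)=\int_0^\infty(\phi u_{yy}-\phi_yu_y)\,dx$$
is constant, because $J'=\int_0^\infty(\phi_{xx}u_y-\phi u_{yxx})\,dx=0$. Evaluating on that side and using Lemma 2 gives $J\ne0$. Hence $\int_D\phi_yu_y=-\pi J/2\ne0$.

Finally, $L_u(xu_x)=-2u_{xx}$ gives $\int\phi_xu_x=0$. Testing (1) with $\phi$ yields $\omega\int u\phi=-\int u_y\phi_y\ne0$. ∎

## 4. An analytic formulation

Let $X$ be the space of bounded continuous even functions on $\mathcal C$, and $X_+=\{h\in X:\inf h>0\}$. Put
$$\rho_\omega=e^{-\sqrt\omega|x|},\qquad K_\omega h=\rho_\omega^{-1}(-\Delta+\omega)^{-1}(\rho_\omega^ph),\qquad \Phi(\omega,h)=h-K_\omega(h^p).$$

**Lemma 6.** The operator $K_\omega$ is compact on $X$ and analytic in $\omega>0$.

*Proof.* Let $\mu_k=\sqrt{\omega+k^2}$. On the $k$-th Fourier mode in $y$, $K_\omega$ has kernel
$$(2\mu_k)^{-1}\exp\big(\sqrt\omega|x|-\mu_k|x-x'|-p\sqrt\omega|x'|\big).$$
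Let $\omega$ range over a small complex neighbourhood of a positive number, and put $\beta=\operatorname{Re}\sqrt\omega$. The exponential has modulus at most
$$\exp\big(-(\operatorname{Re}\mu_k-\beta)|x-x'|-(p-1)\beta|x'|\big),\qquad \operatorname{Re}\mu_k-\beta\ge c|k|.$$
So the $k$-th term is holomorphic in $\omega$, with operator norm at most $C/(1+k^2)$. The series converges in norm, locally uniformly in $\omega$.

Each term is compact. Restricting $x'$ to a large interval changes it by a small operator norm. The truncated operator maps the unit ball to functions that are equicontinuous on that interval and are multiples of a fixed exponential outside it. ∎

The map $h\mapsto h^p$ is analytic on $X_+$. So $\Phi$ is analytic on $(0,\infty)\times X_+$, and $D_h\Phi$ is Fredholm of index zero. A zero of $\Phi$ gives a solution
$$u=\rho_\omega h=(-\Delta+\omega)^{-1}(\rho_\omega^ph^p)$$
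of (1), and the last expression is analytic with values in $H^2$. If $(\dot\omega,\dot h)\in\ker D\Phi$ at such a zero, then $\dot u=\rho_\omega\dot h+\dot\omega(\partial_\omega\rho_\omega)h$ is an even $H^2$ solution of
$$L_u\dot u=-\dot\omega\,u.\tag{6}$$

**Lemma 7.** Let $\omega_p<\omega_j\to\omega<\infty$ and $u_j\in\mathcal G_{\omega_j}$. Along a subsequence, $u_j/\rho_{\omega_j}$ converges in $X$ to some $h\in X_+$ with $\rho_\omega h\in\mathcal G_\omega$.

*Proof.* The $u_j$ are bounded in $H^1$, hence in $C^1$ by elliptic regularity. Monotonicity gives $\int_{\mathbb T}u_j(x,y)^2dy\le C/|x|$. So $u_j\to0$ as $|x|\to\infty$, uniformly in $j$.

Fix $\sigma\in(\sqrt\omega/p,\sqrt\omega)$. By comparison, $u_j\le Ce^{-\sigma|x|}$ for large $j$. The kernel estimate above, with $p\sigma$ in place of $p\sqrt\omega$, shows that $h_j=u_j/\rho_{\omega_j}$ is bounded in $X$. Since $h_j=K_{\omega_j}(h_j^p)$, a subsequence converges to some $h$.

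The function $u=\rho_\omega h\ge0$ solves the equation and has $\int u^{p+1}=N(\omega)$, so $u\in\mathcal G_\omega$. Finally, $-\Delta u+\omega u\ge0$ gives $u\ge\rho_\omega\min_yu(0,y)$. ∎

## 5. Proof of Theorem B

**Analyticity.** The functions
$$h_\omega=R_\omega/\rho_\omega=(2(p+1)\omega)^{\frac1{p-1}}(1+\rho_\omega^{p-1})^{-\frac2{p-1}},\qquad k_\omega=\psi_\omega/\rho_\omega$$
are analytic in $X$. Let $P_\omega=D_h\Phi(\omega,h_\omega)$. The kernel of $P_{\omega_p}$ is spanned by $k_{\omega_p}$, and the functional
$$\Lambda(k)=\int\rho_{\omega_p}k\,(-\Delta+\omega_p)\psi$$
annihilates its range. By (2),
$$P_\omega k_\omega=(1-\omega/\omega_p)\,\rho_\omega^{-1}(-\Delta+\omega)^{-1}\psi_\omega .$$
Differentiating gives $\Lambda(P'_{\omega_p}k_{\omega_p})=-\omega_p^{-1}\int\psi\psi_{\omega_p}\ne0$.

By the analytic Crandall–Rabinowitz theorem, the nearby zeros of $\Phi$ consist of the line solitons and one analytic curve. We parametrize it by $a=\int Q\psi$. By local uniqueness it is the curve of [1]. The shift $y\mapsto y+\pi$ sends $a$ to $-a$, so $\omega(a)$ and $M(Q(a))$ are even in $a$.

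**The coefficients.** Write
$$Q=R+a\psi+a^2Q_2+a^3Q_3+\cdots,\qquad \omega=\omega_p+\gamma a^2+\cdots .$$
With $V_2=p(p-1)R^{p-2}$ and $V_3=(p-2)V_2/R$,
$$L_RQ_2=\tfrac12V_2\psi^2-\gamma R,\qquad L_RQ_3=V_2\psi Q_2+\tfrac16V_3\psi^3-\gamma\psi .$$
Thus $Q_2=\chi+\gamma\,\partial_\omega R$, where $\chi\perp\psi$ is the even solution of $L_R\chi=\frac12V_2\psi^2$. Differentiating (2) gives $1-\int V_2\psi^2\partial_\omega R=-1/\omega_p$. Pairing the equation for $Q_3$ with $\psi$ therefore yields
$$-\frac\gamma{\omega_p}=\int V_2\psi^2\chi+\frac16\int V_3\psi^4.\tag{7}$$
(The formula printed in the preprint [1] has the opposite overall sign.)

Put $\xi=x/\sqrt{n-1}$ and $B=n(n+2)/(n-2)$. Then $Rs$ is a multiple of $s^{n/2}$, and
$$\omega_p=\frac{(n-2)^2}{4(n-1)},\qquad V_2=\frac{Bs^2}{(n-1)R},\qquad p-2=\frac{6-n}{n-2}.$$
Integration by parts gives
$$m_2:=\langle s^2\rangle=\frac n{n+1},\qquad m_4:=\langle s^4\rangle=\frac{n+2}{n+3}m_2,\qquad\langle s^{-2}\rangle=\frac{n-1}{n-2}.$$
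Hence $\psi=bRs\cos y$ with $b^2M_0=2(n-1)/(n-2)$. Direct differentiation gives
$$L_R\big(RsF(\xi)\cos ky\big)=Rs\Big(\frac{T_0}{n-1}+k^2-1\Big)F\,\cos ky,$$
$$T_0s=-(n+1)s+(n+2)s^3,\qquad T_0s^{-1}=(n-1)s^{-1}-ns .$$
It follows that
$$\chi=\frac{Bb^2}4Rs\,(g_0+g_2\cos2y),\qquad g_0=\frac{s-2/s}{n+2},\qquad g_2=\frac{s-2(n-2)g}{n+2}.$$

The operator $T$ is symmetric for $\langle\cdot\rangle$, so $(n+2)\langle s^3g\rangle=m_2-2(n-2)G$. The right side of (7) equals
$$\begin{aligned}
&\frac{Bb^2}{8(n-1)}\Big(B\langle s^3(2g_0+g_2)\rangle+\frac{6-n}{n-2}m_4\Big)\\
&\quad=\frac{Bb^2}{8(n-1)(n-2)}\Big((2n+6)m_4-4nm_2-2n(n-2)\langle s^3g\rangle\Big)\\
&\quad=-\frac{Bb^2}{4(n-1)}\big(m_2+n\langle s^3g\rangle\big)=-\frac{n^2\,\Gamma}{(n-2)^2M_0}.
\end{aligned}$$
Since $n/(n-2)=(p+1)/2$, this is the stated expansion of $\omega$.

For the mass, $M(R_\omega)$ is proportional to $\omega^{(n-3)/2}$, and $2\int R\chi=B\langle g_0/s\rangle=-n^2/(n-2)^2$. The $a^2$-coefficient of $M(Q(a))$ is therefore
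$$1-\frac{n^2}{(n-2)^2}+\frac{n-3}2\,\frac{n^2\Gamma}{(n-2)^2}=\frac{\Theta-1}{\omega_p}.$$

**Bounds.** We have $T\ge3(n-1)$ and $\langle sTs\rangle=m_2\big(3(n-1)+\frac1{n+3}\big)$. By Cauchy–Schwarz,
$$\frac{m_2}{3(n-1)+\frac1{n+3}}\le G\le\frac{m_2}{3(n-1)}.\tag{8}$$
In particular, $\frac23<\Gamma<1$.

**Uniqueness of $p_*$.** The isomorphism $T:C_b^2(\mathbb R)\to C_b(\mathbb R)$ depends affinely on $n$, so $g$ is differentiable in $n$. Write a dot for $\partial_n$. Then
$$(T+ns^2)g'=s',\qquad T\dot g=-\tanh\xi\,g'-3g .$$
Since $|s'|\le\frac12$, the maximum principle gives successively
$$g\ge0,\qquad |g'|\le\frac1{6(n-1)},\qquad \dot g\le\frac1{18(n-1)^2}.$$
By Jensen's inequality, $-\langle\log s\rangle\le\frac12\log\langle s^{-2}\rangle\le\frac1{2(n-2)}$. Hence
$$\dot G=\langle s\dot g\rangle+\langle sg\log s\rangle-G\langle\log s\rangle\le\frac1{18(n-1)^2}+\frac G{2(n-2)},$$
and
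$$-\dot\Gamma\le\frac32G+\frac1{18(n-1)}\le\frac5{9(n-1)}<\frac4{3n}<\frac{2\Gamma}n .$$
Thus $n^2\Gamma$ is strictly increasing. So $\Theta$ is strictly increasing for $n\ge3$, while $\Theta\le0$ for $n\le3$. Finally, (8) gives
$$\Theta|_{n=4.675}<1.2452\cdot0.8025<1<1.2508\cdot0.7999<\Theta|_{n=4.681}.$$
Since $p=1+4/(n-2)$, the theorem follows. ∎

## 6. Proof of Theorem A, parts 1–3

For $\omega\le\omega_p$, part 1 is (F2). Let $E_p$ be the set of $\omega>\omega_p$ at which uniqueness or nondegeneracy fails.

**Step 1: local arcs.** Fix $\omega_0>\omega_p$ and $u_0\in\mathcal G_{\omega_0}$. The even solutions $(\dot\omega,\dot u)$ of (6) form a space of dimension at most one. Indeed, if $Z_{u_0}=0$, then $\dot\omega$ determines $\dot u$. Otherwise Proposition 5 forces $\dot\omega=0$ and $\dot u\in Z_{u_0}$.

The full derivative $D\Phi$ has index one, so it is onto. The nearby zeros of $\Phi$ therefore form an analytic arc $(\omega(t),u(t))$ with $(\omega',u')\ne0$.

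By Lemma 2, an even ground state has its maximum at $(0,0)$ or $(0,\pi)$. So, after shortening the arc, all ground states on it belong to $\mathcal G_{\omega(t)}$. At these points, (6) and Proposition 5 give
$$\omega'\ne0\iff Z_u=0,\qquad\qquad \omega'=0\ \Longrightarrow\ \frac d{dt}M(u)\ne0.\tag{9}$$

**Step 2: finiteness.** By Lemma 7, $\mathcal G_{\omega_0}$ is compact in the topology given by $X$. Let $\mathcal G'$ be its compact set of non-isolated points.

If $u_0\in\mathcal G'$, analyticity makes $\omega(t)$ constant. Conversely, if $\omega(t)$ is constant, then so is the action along the arc, and the arc lies in $\mathcal G'$. In that case the mass has nonzero derivative along the arc, by (9). So $M$ has no maximum on $\mathcal G'$, and $\mathcal G'$ is empty.

Thus $\mathcal G_{\omega_0}$ is finite, and $\omega(t)$ is nonconstant on every arc. With Proposition 4, this proves part 1.

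**Step 3: $E_p$ does not accumulate at $\omega_0$.** By Lemma 7, for $\omega$ near $\omega_0$ all of $\mathcal G_\omega$ lies on these finitely many arcs. Since $\omega'(t)\ne0$ for small $t\ne0$, these ground states are nondegenerate when $\omega\ne\omega_0$.

Consider $\omega>\omega_0$; the other side is identical. For a common integer $k$, the half-arcs on this side can be written as
$$\omega=\omega_0+\tau^k,\qquad u=u_i(\tau),\qquad \tau\ge0,$$
with $u_i$ analytic at $\tau=0$. Their actions $S_i(\tau)$ are analytic at $0$. Any two of them either coincide identically or differ at every small $\tau>0$.

Suppose $u_i(\tau)$ and $u_j(\tau)$ are both ground states for some such $\tau$. Then $S_i\equiv S_j$. Since $dS_i/d\omega=M(u_i)/2$, their masses agree, and Proposition 4 gives $u_i(\tau)=u_j(\tau)$.

If $\omega_0\notin E_p$, there is a single arc, and it is a graph over $\omega$. This gives the analyticity of $\omega\mapsto u_\omega$.

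**Step 4: $\omega$ near $\omega_p$.** By Lemma 7 and (F2), $u/\rho_\omega\to h_{\omega_p}$ in $X$ when $u\in\mathcal G_\omega$ and $\omega\downarrow\omega_p$. These ground states are not line solitons, so they have the form $Q(a)$. Lemma 2 gives $a=\int u\psi>0$.

By Theorem B, $\omega'(a)>0$ for small $a>0$. This gives uniqueness, and nondegeneracy follows from (6) and Proposition 5.

**Step 5: large $\omega$.** This case is due to [3]; we include the argument because we reuse it. If $\omega\in E_p$, there are $u,\tilde u\in\mathcal G_\omega$, possibly equal, and an even decaying $\phi$ with
$$-\Delta\phi+\omega\phi=\Big(\int_0^1p\big((1-t)u+t\tilde u\big)^{p-1}dt\Big)\phi,\qquad\|\phi\|_\infty=1.\tag{10}$$
Indeed, take $\phi$ proportional to $u-\tilde u$, or in $Z_u$.

Let $\omega\to\infty$ and rescale to frequency one. A fixed compactly supported test function bounds the $H^1$ norms of the rescaled ground states. Their maxima are at least $1$. By elliptic estimates and (F3), they converge locally uniformly to $U$.

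By monotonicity, the potential on the right of the rescaled (10) is below $\frac12$ outside a fixed square in the period cell. So $|\phi|$ attains its maximum in that square.

If $E_p$ were unbounded, we would obtain a nonzero bounded even solution of $-\Delta\phi+\phi=pU^{p-1}\phi$. The right side is in $L^2$, so $\phi\in H^2(\mathbb R^2)$. This contradicts (F3).

Steps 3–5 show that $E_p$ is finite, and prove parts 2 and 3. ∎

## 7. Proof of Theorem A, part 4

Suppose that $\omega\in E_p$ along a sequence with $\epsilon=p-1\to0$. We suppress the index and pass to subsequences freely.

Take $u,\tilde u,\phi$ as in (10). Write $u=\omega^{1/\epsilon}v(\sqrt{\epsilon\omega}\,\cdot)$, define $\tilde v$ likewise, and dilate $\phi$ accordingly. Then
$$-\Delta v=f(v):=\frac{v^{1+\epsilon}-v}\epsilon,\qquad-\Delta\phi=V\phi,\qquad V=\int_0^1f'((1-t)v+t\tilde v)\,dt .$$
The half-period is now $\ell=\pi\sqrt{\epsilon\omega}>2\pi/\sqrt{4+\epsilon}$. Assume $\ell\to\ell_0\in[\pi,\infty]$.

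**Step 1: the limit is a product.** The minimum of $\int(\epsilon|\nabla\zeta|^2+\zeta^2)/\|\zeta\|_{2+\epsilon}^2$ equals $(\int v^{2+\epsilon})^{\epsilon/(2+\epsilon)}$. A fixed test function bounds it by $1+C\epsilon$. Hence $\int v^2\le\int v^{2+\epsilon}\le C$. Since $f(t)\le t^2$,
$$\int|\nabla v|^2\le\int v^3\le C\|v\|_2^2\|v\|_{H^1},$$
so $v$ is bounded in $H^1$.

Also $|f(t)|\le1+t^2$ and $v(0)\ge1$. By elliptic estimates, $v\to v_0\not\equiv0$ in $C^1_{\rm loc}$, where $v_0\in H^1$ is Lipschitz and $-\Delta v_0=v_0\log v_0$. The strong maximum principle holds for this equation [17], so $v_0>0$.

Fix $\delta>0$ with $f'\le-1$ on $(0,\delta]$ for all small $\epsilon$. By monotonicity, $v,\tilde v\le\delta$ outside a fixed square. Comparison gives
$$v+\tilde v+|\phi|\le Ce^{-\max(|x|,|y|)}\qquad(|y|\le\ell).$$
As in Step 5 above, $\phi$ converges to a nonzero even $L^2$ solution of
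$$(-\Delta-1-\log v_0)\phi_0=0.\tag{11}$$

Both $v_0$ and $\zeta=xv_0+2\partial_xv_0\in L^2$ are annihilated by $-\Delta-\log v_0$. Thus $\operatorname{div}(v_0^2\nabla(\zeta/v_0))=0$. For a cutoff $\theta$ this gives
$$\int\theta^2v_0^2|\nabla(\zeta/v_0)|^2\le4\int\zeta^2|\nabla\theta|^2 .$$
Letting $\theta\to1$ shows that $\zeta/v_0$ is constant. It is odd in $x$, so it vanishes. Hence
$$v_0=R_0(x)q(y),\qquad R_0=e^{1/2-x^2/4},\qquad -q''=q\log q .$$
If $\ell_0=\infty$, the same argument in $y$ gives $q=R_0$. Otherwise $q$ is a nonincreasing Neumann solution on $[0,\ell_0]$. The same conclusions hold for the limit of $\tilde v$.

**Step 2: the ODE.** Let $q>0$ be a decreasing Neumann solution on a bounded interval. Put $r=q'/q$ and $H=-\partial_y^2-1-\log q$. Then $Hq=-q$ and $H+1=(-\partial_y-r)(\partial_y-r)$. So every other Neumann eigenvalue of $H$ is a Dirichlet eigenvalue of
$$\tilde H=-\partial_y^2-1+r^2-r'.$$
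From $r''+2rr'+r=0$ we compute
$$\tilde H(-rq^{1/3})=\tfrac89r^2\,(-rq^{1/3}).$$
The function $-rq^{1/3}$ is positive inside the interval and zero at its ends. Hence all Dirichlet eigenvalues of $\tilde H$ are positive.

In particular, $H$ has no Neumann kernel. So the half-period of the orbit has nonzero derivative with respect to $q(0)\in(1,\sqrt e)$. Its limits at the two endpoints are $\pi$ and $\infty$. There is therefore exactly one decreasing solution for each length greater than $\pi$, and none for length $\pi$.

**Step 3: the case $\ell_0>\pi$.** For finite $\ell_0$ we cannot have $q\equiv1$. Indeed, (4) passes to the limit for functions odd in $y$, whereas $R_0\sin(\pi y/\ell_0)$ would be a negative direction. So $v$ and $\tilde v$ have the same limit, for finite or infinite $\ell_0$. (They also do when $\ell_0=\pi$, by Step 2. This identifies the limiting potential in (11).)

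The operator in (11) is $(-\partial_x^2+x^2/4-1/2)+H$. The first summand has even spectrum $\{0,2,4,\dots\}$. The even spectrum of $H$ consists of $-1$ and positive numbers, by Step 2 or, if $\ell_0=\infty$, explicitly. No sum of these is zero, contradicting (11).

**Step 4: the case $\ell_0=\pi$.** Now $q\equiv1$. In this step $R$ and $\psi$ denote the rescaled functions
$$R=(1+\epsilon/2)^{1/\epsilon}\operatorname{sech}^{2/\epsilon}(\sqrt\epsilon\,x/2),\qquad\psi=R^{1+\epsilon/2}\cos(\pi y/\ell).$$
They converge to $R_0$ and $\psi_0=R_0\cos y$, where we identify the cylinders by rescaling $y$.

The two lowest even eigenvalues of $-\partial_x^2-f'(R)$ are $-1-\epsilon/4$ and $1-\epsilon/4$ [6, Section 3]. So $\mathcal L=-\Delta-f'(R)$ satisfies $\mathcal L\psi=-\mu\psi$ with $\mu\to0$. Its inverse on even functions orthogonal to $\psi$ is uniformly bounded in $L^2$.

Let $w=v-R$ and $\eta=\|w\|_\infty\to0$. Fix a large $x_0$. Since $f'\le-1$ on $(0,\delta]$, comparison with translates of $R$ gives
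$$R(x+C\eta)\le v(x,y)\le R(x-C\eta)\qquad(x\ge x_0).$$
As $|R'/R|\le|x|/2$, we get $|\log(v/R)|\le C\eta(1+|x|)$ everywhere. For $z$ between $R$ and $v$ we therefore have
$$|w|/z\le C\eta e^{|x|/10},\qquad z\le Ce^{-|x|},\qquad |f^{(k)}(z)|\le Cz^{1-k}\quad(k=2,3,4).$$
These bounds control the Taylor remainders below and justify dominated convergence. In particular,
$$\mathcal Lw=\tfrac12f''(R)w^2+\tfrac16f'''(R)w^3+O_{L^2}(\eta^4)=O_{L^2}(\eta^2).\tag{12}$$

Write $w=a\psi+w^\perp$, where $a>0$ by Lemma 2. Then $\|w^\perp\|_2=O(\eta^2)$. The maximum of $|w|$ is attained in $|x|\le x_0$, so local estimates give $\eta\le C\|w\|_2$. Hence $a$ and $\eta$ are comparable. Projecting (12), we find that $w^\perp/a^2$ converges weakly in $L^2$ to
$$\chi_0=R_0\big(-\tfrac14+\tfrac1{12}\cos2y\big).$$
This is the even solution of $(-\Delta-1-\log R_0)\chi_0=\frac12R_0\cos^2y$ orthogonal to $\psi_0$.

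Pair (12) with $\psi$. Since $\int f''(R)\psi^3=0$ and $f''(R)\psi$ is bounded,
$$-\frac\mu{a^2}\|\psi\|_2^2\to I:=\int\Big(R_0\chi_0\cos^2y-\frac16R_0^2\cos^4y\Big)=-\frac13\|\psi_0\|_2^2 .\tag{13}$$
The same holds for $\tilde w=\tilde v-R$, so $\tilde a/a\to1$.

The equation for $\phi$ now reads
$$\mathcal L\phi=\Big(\tfrac12f''(R)(w+\tilde w)+\tfrac16f'''(R)(w^2+w\tilde w+\tilde w^2)\Big)\phi+O_{L^2}(a^3).$$
Its part $\phi^\perp$ orthogonal to $\psi$ is thus $O(a)$ in $L^2$. Since $\phi$ has a nonzero limit, we may renormalize so that $\phi=\psi+\phi^\perp$. Projecting gives $\phi^\perp/a\rightharpoonup2\chi_0$.

Pairing with $\psi$ then gives $-\mu a^{-2}\|\psi\|_2^2\to3I$. This contradicts (13), because $I\ne0$. ∎

## 8. Proof of Corollary C

We use Shatah's convexity argument [16]. For $\omega$ near $\omega_p$, the ground state $u_\omega$ is unique and $d'(\omega)=M(u_\omega)/2$. This derivative is continuous. It is strictly increasing to the left of $\omega_p$ because $p<5$, and to the right by Theorem B. So $d$ is strictly convex on an open interval around $\omega_p$. Fix $\omega_0$ in this interval.

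Let $v_j$ be solutions with $v_j(0)\to u_{\omega_0}$ in $H^1$. Define $\omega_j(t)$ by $N(\omega_j(t))=\int|v_j(t)|^{p+1}$, as long as it remains in the interval. By (3) and the conservation laws,
$$d(\omega_j(t))\le S_{\omega_j(t)}(v_j(t))=d(\omega_0)+(\omega_j(t)-\omega_0)d'(\omega_0)+o(1),$$
uniformly in $t$. Strict convexity and continuity in $t$ force $\sup_t|\omega_j(t)-\omega_0|\to0$.

So, for any times $t_j$, the sequence $v_j(t_j)$ is minimizing at frequency $\omega_0$, with $\int|v_j(t_j)|^{p+1}\to N(\omega_0)$. By (F1) and uniqueness, its $H^1$ distance to the orbit of $u_{\omega_0}$ tends to zero. ∎
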